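# Ideal rectification of heat current in a partitioned Corbino disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Corbino disk filled with a collisionless gas can be made an arbitrarily good thermal diode at fixed bath temperatures, fixed radii and fixed barrier height, however small, with a vanishing loss of forward current. We first show that no concentric potential can do this: if its height is $h$, the ratio of the two heat currents is at most $(T_H/T_C)^{3/2}\exp[h(1/k_BT_C-1/k_BT_H)]$. We then divide the disk by mirrors into a chain of cells joined by $n$ short arcs of barrier, and derive the current with a controlled error. The baths pump the gas into a nonconducting cell under reverse bias and out of it under forward bias, so that the current ratio can grow exponentially with $n$. For one explicit sequence of devices, the same for all temperatures, the reverse current tends to zero while the forward current tends to that of the bare disk. Either polarity can be obtained.

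***Introduction.***— Thermal management would benefit from a passive element that conducts heat in one direction and blocks it in the other. Many rectifying mechanisms have been proposed [1–3]. The difficulty is to make them efficient at a moderate temperature difference while keeping a useful forward current.

Ballistic gases allow this question to be studied exactly. Casati, Mejía-Monasterio and Prosen found that a nonuniform magnetic field gives a rectification that diverges as the cold bath approaches zero temperature [4]. Zou, Casati, Benenti and Wang calculated the rectification efficiency (RE) of the Corbino disk [5]. Their RE tends to one if the ratios of the temperatures and of the radii both diverge. With a concentric barrier it can also tend to one at fixed temperatures, but the barrier height must diverge and the current then vanishes. Recently Luo, Yang, Guo and Zhang showed that gravity rectifies heat in a flat channel, and again found a trade-off between efficiency and current [6]. At fixed temperatures, their RE tends to one only in the strong-field limit.

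Our construction uses two older ideas. The first is Knudsen's thermal pump [7], whose compression is multiplied from stage to stage and which has a free-molecular version [8]. A potential barrier between hot and cold regions pumps in a similar way [9,10], as Chumley, Feres and Zhang have shown for a collisionless gas in a cycle of three compartments [11]. The second idea is to block heat by storing the carriers, as in liquid-trap heat pipes [12] and adsorption diodes [13].

In this paper, we combine these ideas in the Corbino disk. First, we bound the RE of every concentric potential. The bound covers the barrier of Ref. [5] and the noninteracting model of Ref. [6]. Second, we show that breaking the circular symmetry with mirrors removes this bound and removes the trade-off with the current. Finally, we show that the direction of the diode can be chosen freely.

***The model.***— We use the billiard of Ref. [5]. There are $N$ noninteracting particles of mass $m$ in the annulus $R_i<r<R_o$, whose edges have temperatures $T_i$ and $T_o$. An edge at temperature $T$ re-emits a particle at an angle $\theta$ to the normal with density $\frac12\cos\theta$, and with speed density

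$$P_T(v)=\sqrt{\frac2\pi}\left(\frac{m}{k_BT}\right)^{3/2}v^2e^{-mv^2/2k_BT}.\tag{1}$$

A mirror reflects specularly. A barrier of zero width and height $h$ transmits a particle if its normal kinetic energy exceeds $h$, and otherwise acts as a mirror.

Let $T_H>T_C$. The forward current $J_f$ is the magnitude of the stationary heat current for $(T_i,T_o)=(T_C,T_H)$, and the reverse current $J_r$ is that for $(T_i,T_o)=(T_H,T_C)$. The RE is $|\xi|$, where

$$\xi=\frac{J_f-J_r}{J_f+J_r}.\tag{2}$$

For the bare disk the current is [5]

$$J^0=\frac{\frac32Nk_B|T_o-T_i|}{d_i\,u(T_i)+d_o\,u(T_o)},\qquad u(T)=\sqrt{\frac{2m}{\pi k_BT}}.\tag{3}$$

Here $u$ is the mean of $1/v$, and $d_i<d_o$ are the mean lengths of the journeys that start from the inner and the outer edge:

$$R_id_i=\int_{R_i}^{R_o}r\arcsin\frac{R_i}{r}\,dr,\qquad R_i(d_i+d_o)=\frac\pi2\,(R_o^2-R_i^2).\tag{4}$$

The form of Eq. (3) holds for other shapes too, so geometry alone gives $J_f/J_r\le\sqrt{T_H/T_C}$ [5].

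***Theoretical analysis.***— Consider any bounded, piecewise smooth potential $U(r)$, with steps and zero-width barriers allowed. Its height is $h=\sup U-\inf U$. By circular symmetry,

$$J=N\,\frac{|\epsilon(T_o)-\epsilon(T_i)|}{\tau_i(T_i)+\tau_o(T_o)},\tag{5}$$

where $\tau_\alpha$ is the mean duration of a journey from edge $\alpha$ to the other edge. The mean energy $\epsilon(T)$ of a crossing particle is the same function for both directions. In Sec. I of the Supplementary material we prove that

$$\left|k_BT^2\,\frac{d\ln\tau_\alpha}{dT}\right|\le h+\frac32k_BT.\tag{6}$$

Integrate this from $T_C$ to $T_H$, and note that the numerator of Eq. (5) is unchanged when the baths are swapped. It follows that

$$\max\left\{\frac{J_f}{J_r},\frac{J_r}{J_f}\right\}\le\left(\frac{T_H}{T_C}\right)^{3/2}e^{h\Delta\beta},\qquad \Delta\beta=\frac1{k_BT_C}-\frac1{k_BT_H}.\tag{7}$$

The exponential factor is optimal. Indeed, the barrier of Ref. [5], placed next to the inner edge of a very wide disk, gives a ratio approaching $\sqrt{T_H/T_C}\,e^{h\Delta\beta}$.

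Equation (7) also holds in a flat channel with a potential that depends only on the distance from a wall. For gravity in a channel of height $H$, one has $h=mgH$. In all these systems, perfect rectification at fixed temperatures requires $h\to\infty$.

***A partitioned Corbino model.***— Fix $h>0$ and a radius $R_b$ between $R_i$ and $R_o$. Choose positive angles $\gamma_0,\dots,\gamma_n$ with sum $2\pi$, and put $\varphi_k=\gamma_0+\dots+\gamma_{k-1}$. A radial mirror at $\varphi=0$ joins the two edges. For $k=1,\dots,n$ we insert a partition made of three pieces (Fig. 1):

- a radial mirror from $R_o$ to $R_b$ at angle $\varphi_k$;
- a barrier of height $h$ on the arc $r=R_b$, $\varphi_k<\varphi<\varphi_k+w$, called a *window*;
- a radial mirror from $R_b$ to $R_i$ at angle $\varphi_k+w$.

This gives cells $0,\dots,n$. In cell $n$, called the *store*, the inner edge is covered by a mirror, so the store exchanges heat only with the outer bath. The relative size of the windows is $\delta=w/\min_k\gamma_k$.

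```
r = R_o  +===========+===========+== ... ==+===========+
         |  cell 0   |  cell 1   |         |  cell n   |
r = R_b  |           +::+        +::+      +::+        |
         |              |           |         |        |
r = R_i  +==============+===========+= ... ===+--------+
```

*FIG. 1. The partitioned disk, unrolled from $\varphi=0$ to $2\pi$. Double lines are thermal edges, single lines are mirrors, and dots are windows.*

Particles that cross a window inward all come from the outer edge. Some of those that cross it outward come from the inner edge. The two sides of a window are therefore fed at different temperatures, and the window acts as a pump.

To quantify this, let $Q_T(b)$ be the probability, under Eq. (1), that $\frac12mv^2(1-b^2/R_b^2)>h$. It is the transmission probability at impact parameter $b$. Then

$$\int_0^{R_b}Q_T(b)\,db=R_be^{-h/k_BT},\qquad q(T)\equiv\frac1{R_i}\int_0^{R_i}Q_T(b)\,db.\tag{8}$$

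The first identity holds because the normal kinetic energy in a Maxwellian flux is exponentially distributed. The function $q$ is the one called $P(T)$ in Ref. [5]. It is strictly increasing in $T$ for every $h>0$.

We show in Sec. III that the collision rate per unit length of edge is nearly uniform in each cell. The balance of particles at each window then makes it change from one cell to the next by the factor

$$\lambda=1+\frac{R_i}{R_b}\,e^{h/k_BT_o}\,[\,q(T_i)-q(T_o)\,]>0.\tag{9}$$

Its forward and reverse values obey $\lambda_f<1<\lambda_r$. The gas is thus driven toward cell $0$ under forward bias and toward the store under reverse bias. As $R_b\to R_i$, we have $\lambda_r\to e^{h\Delta\beta}$ and $\lambda_f\to e^{-h\Delta\beta}$.

Our main result, proved in Secs. II–IV, is the following. *For given radii, $h>0$ and $T_i\ne T_o$, there are constants $c,C>0$, independent of $n$ and of the angles, such that for $n\delta\le c$ the stationary state is unique and*

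$$J=\frac{J^0}{1+\chi}\,(1+\varepsilon),\qquad|\varepsilon|\le Cn\delta,\tag{10}$$

*where*

$$\chi=\frac{\kappa\,\gamma_n\lambda^n}{S},\qquad S=\sum_{k=0}^{n-1}\gamma_k\lambda^k,\qquad\kappa=\frac{(d_i+d_o)\,u(T_o)}{d_i\,u(T_i)+d_o\,u(T_o)}.\tag{11}$$

Here $\chi$ is, to leading order, the number of particles in the store divided by the number outside it. Note that $\kappa_f<1<\kappa_r$.

First we maximize the RE. For $\delta\to0$, Eq. (10) gives $J_f/J_r=(J_f^0/J_r^0)(1+\chi_r)/(1+\chi_f)$. Since $\chi_r>\chi_f$, the last ratio is at most $\chi_r/\chi_f$. Using $S_f\le S_r$ and $J^0/\kappa\propto\sqrt{T_o}$, we find that the supremum of $\xi$ over the angles is

$$\xi^{(n)}_{max}=\frac{\sqrt{T_H}\,\lambda_r^n-\sqrt{T_C}\,\lambda_f^n}{\sqrt{T_H}\,\lambda_r^n+\sqrt{T_C}\,\lambda_f^n}.\tag{12}$$

It is approached when $\gamma_1,\dots,\gamma_{n-1}\ll\gamma_0\ll\gamma_n\lambda_f^n$. For $R_b\to R_i$ the corresponding current ratio is $\sqrt{T_H/T_C}\,e^{2nh\Delta\beta}$. A single window already doubles the exponent in Eq. (7), and each further window adds as much again. No large ratio $R_o/R_i$ is needed.

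Next we show that the forward current can be kept. Take $\gamma_0=\gamma_n$ and $\gamma_1=\dots=\gamma_{n-1}=s\gamma_0$. Then $\chi_f\le\lambda_f^n$ and $1/\chi_r\le\lambda_r^{-n}+s/(\lambda_r-1)$. Up to factors $1+O(n\delta)$, this gives

$$1-\lambda_f^n\le\frac{J_f}{J_f^0}\le1,\qquad\frac{J_r}{J_r^0}\le\lambda_r^{-n}+\frac{s}{\lambda_r-1}.\tag{13}$$

Now choose $s=1/n$ and $\delta=1/n^2$, which does not involve the temperatures. *For every $T_H>T_C$, every $h>0$ and all radii,*

$$J_f=J_f^0\,[1+O(1/n)],\qquad J_r=O(1/n)\,J_r^0,\qquad\xi=1-O(1/n).\tag{14}$$

This is the characteristic of an ideal diode. The rectification power $J_f-J_r$ of Ref. [6] tends to $J_f^0$ as $\xi\to1$. Cell $0$ and the store each span more than a third of the disk, so the gas is not squeezed into a small volume.

For given temperatures one can do better. Taking $s=(\lambda_r-1)\lambda_r^{-n}$ makes the last bound in Eq. (13) equal to $2\lambda_r^{-n}$. The number of windows needed then grows only logarithmically with $1/(1-\xi)$.

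As an example, let $T_H=1.1\,T_C$ and $h=k_BT_C$, so that $h\Delta\beta=1/11$. By Eq. (7), every concentric potential of this height has $|\xi|<0.12$. With $n=66$ we have $\lambda_r^n\to e^6$ and $\lambda_f^n\to e^{-6}$ as $R_b\to R_i$. For $R_b$ close enough to $R_i$ and narrow enough windows, Eq. (13) therefore gives $\xi>0.99$ together with $J_f>0.997\,J_f^0$.

Finally, the polarity can be reversed. Moving the inner mirror of partition $k$ to $\varphi_k-w$, together with its window, changes that stage's factor from $\lambda$ to $1/\lambda$. If this is done for all partitions but the last, the same sequence of devices gives $J_r\to J_r^0$ and $J_f\to0$ (Sec. IV).

***Discussions and Conclusions.***— In summary, at fixed temperatures the RE of a ballistic gas is bounded away from one when only the shape is varied. The same is true when only a concentric potential of given height is varied. Mirrors and barriers together remove both bounds. Any positive barrier height suffices to approach perfect rectification with the full forward current of the Corbino disk.

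The price is a finer structure and a slower response. The cells exchange particles at a rate proportional to $w$, and we have not optimized the switching time. The reverse current is positive for every finite $n$, and more windows are needed as $T_H/T_C\to1$. Our proofs assume ideal mirrors and classical particles that do not collide. Whether the effect survives collisions, or holds for waves in the same geometry, remains open.

## Supplementary material

Section I proves the bound for concentric potentials. Sections II–IV prove Eq. (10), allowing either orientation of the partitions.

### I. The Corbino disk with a concentric potential

Shift the potential so that $\sup U=0$. At total energy $E$, the largest angular momentum allowed at radius $r$ is

$$\ell(r,E)=r\sqrt{2m\,[E-U(r)]_+}.$$

Let $\ell_\alpha(r,E)$ be the infimum of $\ell$ between $r$ and $R_\alpha$, and let $\ell_*(E)$ be its infimum over the whole disk. Orbits that touch no edge are left empty.

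Edge $\alpha$ emits a flux proportional to $e^{-E/k_BT_\alpha}\,dE\,dL$. A particle crosses the disk if and only if $|L|<\ell_*(E)$, whichever edge it starts from. Hence $\epsilon(T)$ is the mean of $E$ under the weight $\ell_*(E)e^{-E/k_BT}$.

By Liouville's theorem, the particles that last touched edge $\alpha$ have phase-space density $A_\alpha e^{-E/k_BT_\alpha}$, with $A_\alpha$ constant. At radius $r$ they comprise those moving away from $\alpha$ with $|L|<\ell_\alpha$, and those returning to it with $\ell_*<|L|<\ell_\alpha$. The time $\tau_\alpha$ is their number divided by the crossing flux $4\pi A_\alpha\int\ell_*e^{-E/k_BT_\alpha}dE$. Thus

$$\tau_\alpha(T)=\frac{\int D_\alpha(E)\,e^{-E/k_BT}dE}{\int\ell_*(E)\,e^{-E/k_BT}dE},\qquad D_\alpha(E)=m\int_{U(r)<E}r\left[2\arcsin\frac{\ell_\alpha}{\ell}-\arcsin\frac{\ell_*}{\ell}\right]dr.\tag{S1}$$

Let $\langle E\rangle_\alpha$ be the mean under the weight $D_\alpha e^{-E/k_BT}$. Differentiating gives

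$$k_BT^2\,\frac{d\ln\tau_\alpha}{dT}=\langle E\rangle_\alpha-\epsilon(T).\tag{S2}$$

The function $\ell_*$ vanishes for $E\le0$. For $E>0$ it is nondecreasing, while $\ell_*/\sqrt E$ is nonincreasing because $U\le0$. Comparison with the weights $e^{-E/k_BT}$ and $\sqrt E\,e^{-E/k_BT}$ gives

$$k_BT\le\epsilon(T)\le\tfrac32k_BT.\tag{S3}$$

Clearly $\langle E\rangle_\alpha\ge-h$. It remains to show that $\langle E\rangle_\alpha\le E_1\equiv\frac52k_BT$.

The bracket in Eq. (S1) lies between $\ell_\alpha/\ell$ and $\pi\ell_\alpha/\ell$. For $E>0$, therefore,

$$G(E)\sqrt E\le D_\alpha(E)\le\pi G(E)\sqrt E,\qquad G(E)=m\int\frac{r\,\ell_\alpha}{\ell\,\sqrt E}\,dr.$$

The function $G$ is nonincreasing, since both $\ell_\alpha/\sqrt E$ and $1/\ell$ are. In the integral $\int(E-E_1)D_\alpha e^{-E/k_BT}dE$ we may drop the negative energies, whose contribution is nonpositive. We then use $D_\alpha\ge G(E_1)\sqrt E$ below $E_1$ and $D_\alpha\le\pi G(E_1)\sqrt E$ above it. The integral is at most a positive multiple of

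$$\pi\langle(X-\tfrac52)_+\rangle-\langle(\tfrac52-X)_+\rangle=(\pi-1)B-1,\qquad B=\langle(X-\tfrac52)_+\rangle.$$

Here $X$ has density proportional to $\sqrt X e^{-X}$, with mean and variance $3/2$. The Cauchy–Schwarz inequality gives $2B+1=\langle|X-\frac52|\rangle\le\sqrt{5/2}$. Hence $B<0.3$ and the integral is negative, as required.

Equations (S2) and (S3) now give Eq. (6). For a flat channel, $L$ is replaced by the momentum parallel to the walls and the explicit factors $r$ by $1$. The proof is unchanged.

### II. Flights in the partitioned disk

Let the inner mirror of partition $k$ lie at $\varphi_k+\sigma_kw$, where $\sigma_k=\pm1$ and $\sigma_n=+1$. Put $a_0=0$ and $a_k=\sigma_1+\dots+\sigma_k$. Figure 1 is the case $a_k=k$. All constants below depend only on the radii, $h$ and the temperatures, unless stated otherwise, and $\delta$ is taken small.

A *flight* is the motion between consecutive collisions with thermal edges. We ignore the null set of flights that hit corners. The speed and the impact parameter $b=|L|/mv$ are constant during a flight. At emission from edge $\alpha$, $b$ is uniform on $(0,R_\alpha)$. Radial mirrors do not affect $r(t)$. They only fold the swept polar angle back into the sector.

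The circle $r=R_b$ consists of windows and open arcs, and it divides each cell into an inner and an outer part. Call a particle *fast* if it can pass a window. This condition is the same at all windows and from both sides. There are three kinds of flights.

1. If $b>R_b$, the flight is a chord of the outer edge and does not reach the circle.
2. If $b<R_i$, it reaches the circle once and then ends on an edge. The exception is a particle entering the inner part of the store, which is reflected by the inner mirror and leaves through the open arc.
3. If $R_i<b<R_b$, it begins and ends on the outer edge. After entering an inner part, it returns to the circle having swept the angle $2\arccos(b/R_b)$. A fast particle then leaves. A slow one bounces under the windows until it meets the open arc again. It must do so, because its unfolded positions form an orbit of a circle rotation, which is recurrent.

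Every flight thus ends at most two cells from its origin. We need three estimates.

**(a)** *From any point of a thermal edge, the directions whose path meets a window have probability $O(\delta)$.*

In an interval of unfolded angles of length $\Delta$, the part that folds onto the windows of a cell has measure $O(w+\delta\Delta)$. The angle swept before the first meeting with the circle is

$$g_i(b)=\arcsin\frac b{R_i}-\arcsin\frac b{R_b}\qquad\text{or}\qquad g_o(b)=\arcsin\frac b{R_b}-\arcsin\frac b{R_o}.$$

Both functions are bounded by $\pi/2$. Their derivatives are at least $1/R_i-1/R_b$ and $1/R_b-1/R_o$, respectively. The first meeting is therefore at a window with probability $O(\delta)$.

If it is at an open arc, only a flight of the third kind can meet a window later. Its second meeting must then be at a window, since otherwise it leaves. Split $(R_i,R_b)$ into $O(1/\gamma_k)$ intervals on which the number of reflections before the first meeting is constant. On each interval, the unfolded angle of the second meeting is a constant plus or minus $g_o(b)+2\arccos(b/R_b)$. This function has total variation at most $\pi$, and its derivative has magnitude at least $1/R_b$. Summing over the intervals gives probability $O(\delta)$ again.

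**(b)** *From any point of a window, the values $b\in(R_i,R_b)$ for which the chord through the inner part ends on a window have measure $O(\delta)$.*

This follows in the same way, since $2\arccos(b/R_b)$ has a derivative of magnitude at least $2/R_b$.

**(c)** *There are an integer $j$ and a constant $c_0>0$ with the following property. From any point of the thermal edges of a cell, the law of the position after $j$ flights, restricted to paths that meet no window, is at least $c_0$ times the uniform law on the outer edge of that cell.*

One such flight reaches the outer edge with probability at least $\min\{\frac12,1-R_b/R_o\}$. From there, use only flights of the first kind. Each sweeps a signed angle $\Delta$ with density $\frac14|\sin(\Delta/2)|$ on $|\Delta|<2\arccos(R_b/R_o)$. A fixed, sufficiently high convolution power of this symmetric density is continuous and positive on $[-2\pi,2\pi]$. Every point of the sector has at least $\pi/\gamma_k$ unfolded images within $2\pi$ of the starting point. The folded density is therefore at least a constant times $1/\gamma_k$, which proves (c).

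### III. The stationary state of the partitioned disk

Let $x$ and $y$ be arc-length coordinates on the thermal edges. Let $p_T(x,dy)$ be the law of the end point of a flight emitted from $x$ at temperature $T$. At each speed the motion is reversible and preserves $\cos\theta\,dx\,d\theta$, so that

$$dx\,p_T(x,dy)=dy\,p_T(y,dx).$$

A density $f$ of collision points therefore evolves in one flight into

$$(\mathcal Lf)(x)=\int p_{T(y)}(x,dy)\,f(y),\tag{S4}$$

where $T(y)$ is the temperature at $y$. The stationary collision rate per unit length satisfies $\nu=\mathcal L\nu$.

We use Doeblin's theorem [14]. Suppose the $j$-step law of a Markov chain dominates $c_0$ times one fixed probability measure, from every starting point. Then the chain has a unique stationary law and converges to it in total variation. Moreover, $j$ steps reduce the oscillation of any bounded function by the factor $1-c_0$.

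Each window can be crossed in either direction with positive probability. Together with (c), this shows that after a fixed number of flights, depending on $n$, the law of the position dominates a positive multiple of the uniform law on the outer edge of cell $0$. The stationary state is therefore unique.

Let $p_0$ be the kernel obtained by replacing the windows with mirrors. It is symmetric, independent of temperature, and does not connect different cells. Write $\bar f$ for the function equal, in each cell, to the arc-length average of $f$ there. Define

$$\|f\|=\max_k\ \lambda^{-a_k}\sup_{\text{cell }k}|f|.$$

The kernel $p_0$ preserves cell averages. By (c) and Doeblin's theorem, there is a fixed $M$ with $\|p_0^Mf-\bar f\|\le\frac12\|f-\bar f\|$. By (a), and because flights span at most two cells, $\|\mathcal L-p_0\|=O(\delta)$. Since $\|p_0\|\le1$, it follows that

$$\|\mathcal L^Mf-\bar f\|\le\tfrac12\|f-\bar f\|+C\delta\|f\|.\tag{S5}$$

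In particular, $\|\mathcal L^Mf\|\le\frac32\|\bar f\|+(\frac12+C\delta)\|f\|$. For $f\ge0$, the norm $\|\bar f\|$ is bounded by a device-dependent multiple of $\int f\,dx$, and $\mathcal L$ conserves this integral. The iterates of a constant density thus stay bounded, and so their limit $\nu$ is bounded. Taking $f=\nu$ in Eq. (S5) gives

$$\|\nu-\bar\nu\|\le2C\delta\|\nu\|.\tag{S6}$$

We now balance the fluxes. By Liouville's theorem, the flux through any line element, per unit length, speed and angle $\psi$ to its normal, is

$$\tfrac12\cos\psi\;\nu(y)\,P_{T(y)}(v),\tag{S7}$$

where $y$ is the origin of the flight. Over a window, the length and angle factors integrate to $w\,db$. Let $\nu_-$ and $\nu_+$ be the averages of $\nu$ in the cells on the inner and the outer side of window $k$. The passages through it are of three types.

- Inward passages come directly from the outer edge of the cell $+$.
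- Outward passages with $b<R_i$ come directly from the inner edge of the cell $-$.
- Outward passages with $b>R_i$ are made by fast particles that entered the inner part at their previous meeting with the circle. By (b), they come from the outer edge of the cell $-$, except on a set of measure $O(\delta)$.

The net flux vanishes, because the window is the only connection between the two parts of the chain. Using Eq. (S6) and dividing by $w$, we obtain

$$\nu_+\int_0^{R_b}Q_{T_o}\,db=\nu_-\left[\int_0^{R_i}Q_{T_i}\,db+\int_{R_i}^{R_b}Q_{T_o}\,db\right]+O(\delta)\,\lambda^{a_k}\|\nu\|.\tag{S8}$$

By Eq. (8), the bracket divided by the integral on the left is exactly the $\lambda$ of Eq. (9). This also shows that $\lambda>0$.

Let $\nu_k$ be the average in cell $k$. For either sign of $\sigma_k$, Eq. (S8) yields

$$|\nu_k\lambda^{-a_k}-\nu_{k-1}\lambda^{-a_{k-1}}|\le C'\delta\|\nu\|.$$

Summing over $k$ and using Eq. (S6) gives $|\nu(x)\lambda^{-a_k}-\nu_0|\le C''n\delta\|\nu\|$ in cell $k$. For small $n\delta$ this implies $\|\nu\|\le2\nu_0$. Hence

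$$\nu(x)=\nu_0\,\lambda^{a_k}\,[1+O(n\delta)]\qquad\text{throughout cell }k.\tag{S9}$$

### IV. The heat current of the partitioned disk

By Eq. (S7), the particle density per unit area, direction and speed is $\nu(y)P_{T(y)}(v)/2v$.

Consider first the positions and directions whose current flight has already met a window. After meeting a window, a particle travels less than $2R_o$ before meeting an edge or a window again. Each window therefore accounts for a set of measure $O(w)$. By Eq. (S9), these sets change the population of each cell by a relative amount $O(\delta)$.

All other particles in a cell $k<n$ come from the same edge as in the bare disk. They come from the inner edge if they move outward with $b<R_i$, and from the outer edge otherwise. In the store, they all come from the outer edge. Integrating with Eq. (4), and writing $S=\sum_{k<n}\gamma_k\lambda^{a_k}$, we get

$$N=R_i\nu_0\Big\{S\,[d_iu(T_i)+d_ou(T_o)]+\gamma_n\lambda^{a_n}(d_i+d_o)\,u(T_o)\Big\}[1+O(n\delta)].\tag{S10}$$

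The heat delivered to the inner bath is the integral of $\frac12mv^2-\frac32k_BT_i$ over the arriving flux. By (a) and reversibility, all but a fraction $O(\delta)$ of the arrival directions lead back to the outer edge of the same cell without meeting a window. These carry the full distribution $P_{T_o}$, whose mean energy is $\frac32k_BT_o$. The remaining directions contribute $O(\delta)\nu_0\lambda^{a_k}$ per unit length in cell $k$. Since $T_i\neq T_o$,

$$J=\tfrac32k_B|T_o-T_i|\,R_i\nu_0S\,[1+O(n\delta)].\tag{S11}$$

Dividing Eq. (S11) by Eq. (S10) proves Eq. (10), with $\chi=\kappa\gamma_n\lambda^{a_n}/S$. For $a_k=k$ this is Eq. (11).

For the opposite polarity, take $\sigma_1=\dots=\sigma_{n-1}=-1$. Then $a_k=-k$ for $k<n$ and $a_n=2-n$. With the angles used in Eq. (13),

$$\chi_r\le\kappa_r\lambda_r^{2-n},\qquad\frac1{\chi_f}\le\frac1{\kappa_f}\left[\lambda_f^{\,n-2}+\frac{s}{\lambda_f(1-\lambda_f)}\right].$$

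For $s=1/n$ and $\delta=1/n^2$, it follows that $J_r\to J_r^0$, $J_f\to0$ and $\xi\to-1$.
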